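\documentclass[10pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newcommand{\ax}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Rzs}{\ensuremath{\mathbf{R0}^{*}}}
\newcommand{\Rtp}{\ensuremath{\mathbf{R3}^{+}}}
\newcommand{\Cp}{\ensuremath{\mathbf{C}^{+}}}

\newtheorem{theorem}{Theorem}[section]
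\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The obscure axiom without additivity, and embeddings into loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an additive deflation-exact category containing the split conflations, Henrard and van Roosmalen proved that the obscure axiom is equivalent to the nine lemma, and also to the property that the embedding into the exact hull reflects conflations.

We remove the assumption of additivity. In an arbitrary pointed deflation-exact category, the nine lemma is equivalent to a cancellation axiom together with a five lemma for deflations. Suppose moreover that the category is small, that its retractions are deflations, and that it has finite limits or finite coproducts. Then the nine lemma holds if and only if there is a fully faithful functor to a variety of loops with operators which preserves and reflects conflations.

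The main step is a Freyd--Mitchell theorem for homological categories: every small homological category has a full exact embedding into such a variety. Examples show that loops cannot be replaced by groups, and that the assumption on limits or coproducts cannot be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An exact category in the sense of Quillen \cite{Quillen} is an additive category with a distinguished class of kernel-cokernel pairs, the \emph{conflations}. Its axioms come in two dual halves. If one keeps only the half concerning the cokernels (the \emph{deflations}), one arrives at the deflation-exact categories of \cite{BC, Rump}, in which isomorphisms are deflations and deflations are stable under composition and pullback. The \emph{obscure axiom} \ax{R3} says that a morphism $g$ having a kernel is a deflation as soon as some composite $gf$ is one. This is automatic in an exact category, but not in a deflation-exact category.

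The strength of this axiom was determined by Henrard and van Roosmalen. For an additive deflation-exact category in which the split kernel-cokernel pairs are conflations, they prove in \cite[theorem~1.1]{HvR} that axiom \ax{R3} is equivalent, among other things, to the nine lemma and to the property that the embedding into the exact hull reflects conflations. By the Gabriel--Quillen and Freyd--Mitchell theorems (see \cite[appendix~A]{Buhler}), the latter property means, for a small category, that conflations can be detected in a category of modules. In \cite[theorem~1.2]{HvR}, they show that the snake lemma is equivalent to the stronger axiom \Rtp, in which $g$ is not assumed to have a kernel.

Neither the axioms nor these lemmas refer to the addition of morphisms. They make sense in every pointed category, and they hold for groups, Lie algebras, topological groups and, more generally, for the homological categories of \cite{BB}. In this paper, \emph{a deflation-exact category is only assumed to be pointed}. We extend the equivalences quoted above to this setting. The role of modules is taken over by loops with operators.

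\subsection{The obscure axiom and embeddings into loops}

We use two further axioms. Axiom \ax{S} says that every retraction having a kernel is a deflation; for an additive category, this is the standing assumption of \cite{HvR}. Axiom \ax{R4} says that, in a morphism of conflations which is the identity on the last term and a deflation on the first term, the middle map is a deflation. In an additive category, axiom \ax{R4} follows from axiom \ax{R3}.

We write $\Loop$ for the category of loops. For a set $\Omega$, we write $\Loop_\Omega$ for the variety of loops equipped with unary operations, indexed by $\Omega$, which fix the neutral element. These are semi-abelian varieties, and their conflations are the short exact sequences. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\EE$ be a small deflation-exact category satisfying axiom \ax{S} and one of the following conditions:
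\begin{enumerate}[label=\textup{(\alph*)}]
\item $\EE$ is additive;
\item $\EE$ has finite limits;
\item $\EE$ has finite coproducts, and every retraction has a kernel.
\end{enumerate}
The following are equivalent:
\begin{enumerate}
\item Axioms \ax{R3} and \ax{R4} hold.
\item The nine lemma holds.
\item There is a functor from $\EE$ to a homological category which preserves and reflects conflations.
\item There is a faithful functor $\EE\to\Loop$ which preserves and reflects conflations.
\item For some set $\Omega$, there is a fully faithful functor $\EE\to\Loop_\Omega$ which preserves and reflects conflations, and preserves all finite limits existing in $\EE$.
\end{enumerate}
\end{theorem}

In case (a), a functor as in (4) takes values in abelian groups, and one recovers the characterizations of axiom \ax{R3} quoted above (remark \ref{rem:additive}). The conditions of \cite[theorem~1.1]{HvR} which involve direct summands, the derived category or the weak idempotent completion belong to the additive setting, and we do not treat them here.

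\subsection{The nine lemma and the snake lemma}

The diagram lemmas can be characterized without conditions (a)--(c) and without axiom \ax{S}. Axiom \ax{C} is the special case of axiom \ax{R3} in which $f$ is itself a deflation, and axiom \Cp{} is the corresponding case of axiom \Rtp. Axiom \Rzs{} says that every morphism $X\to 0$ is a deflation. We speak of the \emph{upper}, \emph{middle} or \emph{lower} nine lemma according to the row which is asserted to be a conflation.

\begin{theorem}\label{thm:nine}
Let $\EE$ be any deflation-exact category.
\begin{enumerate}
\item The nine lemma holds if and only if axioms \ax{C} and \ax{R4} hold.
\item If $\EE$ is additive, then the nine lemma, the lower nine lemma and axiom \ax{C} are equivalent.
\item If $\EE$ is additive and satisfies axiom \Rzs, then each of the upper, middle and lower nine lemmas is, on its own, equivalent to axiom \ax{R3}.
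\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:snake}
For a deflation-exact category satisfying axiom \Rzs, the following are equivalent:
\begin{enumerate}
\item Axiom \Cp{} and the upper nine lemma hold.
\item The ker-coker-sequence property holds.
\item The short snake lemma holds.
\end{enumerate}
\end{theorem}

Axioms \Cp{} and \ax{R4} are conditions (e) and (g) in T.~Janelidze's definition of a relative homological category \cite[definition~2.1]{TJ06}. Such a category has finite limits and cokernels, and satisfies an additional factorization axiom. She obtains the upper and lower nine lemmas and the snake lemma in that setting; see \cite{TJ10} for the snake lemma without finite completeness. The sufficiency statements in theorems \ref{thm:nine} and \ref{thm:snake} are thus close to her results, and our proofs follow the lines of \cite{Bourn, Buhler, HvR}. The two theorems add that the conditions are also necessary, and they use no limits other than pullbacks of deflations. For the class of all regular epimorphisms of a normal category, the three nine lemmas were analysed by Z.~Janelidze \cite{ZJ}. For categories with all kernels and cokernels, the snake lemma is compared with the outer nine lemmas in \cite[\S3.3]{PVdL}.

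\subsection{A Freyd--Mitchell theorem for homological categories}

Theorem \ref{thm:main} rests on the following result, which applies in particular to small semi-abelian categories.

\begin{theorem}\label{thm:FM}
Let $\HH$ be a small homological category. There are a set $\Omega$ and a fully faithful functor $\Psi\colon\HH\to\Loop_\Omega$ which preserves finite limits, and preserves and reflects regular epimorphisms.
\end{theorem}

Forgetting the operators gives a faithful, conservative and exact functor $\HH\to\Loop$. Consequently, a diagram chase involving finite limits and regular epimorphisms in a homological category may be carried out with the elements of ordinary loops.

The closest earlier results are due to Jacqmin \cite{J18, J20}. He embeds regular Mal'tsev categories, and likewise regular protomodular categories, faithfully into powers of purpose-built essentially algebraic categories, whose objects are many-sorted algebras with partial operations. We are not aware of an earlier embedding theorem for homological categories with values in a semi-abelian variety. Like Jacqmin, we use Barr's projective covers in the pro-completion \cite{Barr}, and our triads (definition \ref{def:triad}) are relatives of the approximate co-operations of \cite{BJ}. The new step is to turn approximate operations into total ones. This is done by a dual form of the free completion of a partial loop \cite{Bates}, which protomodularity makes possible.

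\subsection{Sharpness}

One might hope to replace loops by groups in these theorems, or to prove theorem \ref{thm:main} without conditions (a)--(c). Both hopes are false.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item No conflation-exact functor from the homological category of finite loops to the category of groups is faithful or reflects conflations.
\item There is a small deflation-exact category $\EE$ satisfying axioms \Rtp{} and \ax{R4}, and hence the nine lemma and the snake lemma, such that no conflation-exact functor from $\EE$ to a homological category is faithful or reflects conflations.
\end{enumerate}
\end{proposition}

This is proved in \S\ref{sec:examples}. There we also show that axiom \ax{R4} cannot be omitted from theorem \ref{thm:main}(1), and that axiom \ax{S} cannot be weakened to axiom \Rzs. We do not know whether the existence of kernels of retractions is needed in condition (c).

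\section{Preliminaries}

We fix the terminology, which is that of \cite{BC, HvR} with additivity left out.

\subsection{Deflation-exact categories}

\begin{definition}
A \emph{conflation category} is a category with a zero object, together with a class of kernel-cokernel pairs $X\infl Y\defl Z$ which is closed under isomorphisms. These pairs are the \emph{conflations}, their kernel parts are the \emph{inflations}, and their cokernel parts are the \emph{deflations}. A conflation category is \emph{deflation-exact} if the following hold.
\begin{description}
\item[\ax{R0}] The identity of the zero object is a deflation.
\item[\ax{R1}] A composite of deflations is a deflation.
\item[\ax{R2}] The pullback of a deflation along any morphism exists and is a deflation.
\end{description}
A functor is \emph{conflation-exact} if it preserves conflations. It \emph{reflects conflations} if a sequence $X\to Y\to Z$ is a conflation whenever its image is one.
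\end{definition}

In a deflation-exact category, the isomorphisms are precisely the deflations with zero kernel, and pulling back a deflation does not change its kernel. In particular, if $X$ is the kernel of a deflation, then $X\to0$ is a deflation. A conflation-exact functor between deflation-exact categories preserves the zero object.

A \emph{morphism of conflations over $Z$} is a pair $(u,v)$ in a commutative diagram
\begin{equation}\label{eq:over}
\begin{gathered}\xymatrix{
X\ar[r]^{i}\ar[d]_u & Y\ar@{->>}[r]^{p}\ar[d]^v & Z\ar@{=}[d]\\
X'\ar[r]^{i'} & Y'\ar@{->>}[r]^{p'} & Z}\end{gathered}
\end{equation}
whose rows are conflations.

\begin{lemma}\label{lem:basic}
The following hold in a deflation-exact category.
\begin{enumerate}
\item Let $e\colon Y'\defl Y$ be a deflation, and let $g\colon Y\to Z$ have a kernel. Then the pullback of $\ker g$ along $e$ is a kernel of $ge$, and $\ker e\to\ker(ge)\to\ker g$ is a conflation.
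\item In diagram \eqref{eq:over}, the left square is a pullback. Hence $u$ has a kernel if and only if $v$ has one, and then $i$ identifies these kernels. If $v$ is a deflation, so is $u$.
\item Let $e\colon Y\defl P$ be a deflation, and let $m\colon S\to P$ and $h\colon P\to Z$ satisfy $hm=0$. If the pullback $m'\colon S'\to Y$ of $m$ along $e$ is a kernel of $he$, then $m$ is a kernel of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from the universal property of kernels and axiom \ax{R2}. For the third, given $t\colon T\to P$, write $e'\colon T'\defl T$ and $t'\colon T'\to Y$ for the projections of the pullback of $e$ along $t$.

Suppose that $ma=mb=t$. The morphisms $(ae',t'),(be',t')\colon T'\to S'$ have the same composite with the monomorphism $m'$. Thus $ae'=be'$, and so $a=b$. This shows that $m$ is a monomorphism.

Suppose now that $ht=0$. Then $t'$ factors through $m'$, so that $te'=ms'$ for some $s'\colon T'\to S$. Since $m$ is a monomorphism, $s'$ vanishes on $\ker e'$. Hence $s'=se'$ for some $s$, and $t=ms$.
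\end{proof}

\subsection{Homological categories and loops}

A pointed regular category is \emph{homological} if it is protomodular. Equivalently (see \cite[\S3.1 and \S4.1]{BB}), it has the following property.
\begin{description}
\item[\ax{P}] If $q\colon Y\to Z$ is a regular epimorphism and $S\subseteq Y$ is a subobject with $\ker q\subseteq S$ and $q(S)=Z$, then $S=Y$.
\end{description}
In a homological category, every regular epimorphism is the cokernel of its kernel, and we take the regular epimorphisms as deflations. The short five lemma and the nine lemma hold \cite{BB, Bourn}. By property \ax{P}, the kernel and a section of a retraction are jointly epimorphic.

A \emph{quasigroup} is a set with a binary operation such that, in the equation $x\cdot y=z$, any two of $x,y,z$ can be prescribed and determine the third uniquely. We write $x=z/y$ and $y=x\backslash z$. A \emph{loop} is a quasigroup with a neutral element. The varieties $\Loop$ and $\Loop_\Omega$ are homological \cite{BB}, and their regular epimorphisms are the surjections. The operators of an object of $\Loop_\Omega$ are not required to be endomorphisms of the underlying loop.

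\section{Variants of the obscure axiom}

We collect the axioms used in the introduction and compare them.

\begin{definition}
We consider the following axioms for a deflation-exact category.
\begin{description}
\item[\Rzs] Every morphism $X\to0$ is a deflation.
\item[\ax{S}] Every retraction having a kernel is a deflation.
\item[\ax{R3}] If $gf$ is a deflation and $g$ has a kernel, then $g$ is a deflation.
\item[\Rtp] If $gf$ is a deflation, then so is $g$.
\item[\ax{C}] If $f$ and $gf$ are deflations and $g$ has a kernel, then $g$ is a deflation.
\item[\Cp] If $f$ and $gf$ are deflations, then so is $g$.
\item[\ax{R4}] If $u$ is a deflation in diagram \eqref{eq:over}, then so is $v$.
\end{description}
\end{definition}

Axiom \ax{S} implies axiom \Rzs. The converse holds in an additive category, where a retraction with kernel $K$ is a pullback of $K\to 0$.

\begin{proposition}\label{prop:R3}
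Axiom \ax{R3} holds if and only if axioms \ax{S} and \ax{C} hold. If every retraction has a kernel, then axioms \ax{R3} and \Rtp{} are equivalent.
\end{proposition}

\begin{proof}
Clearly, axiom \ax{R3} implies axioms \ax{S} and \ax{C}. Let $f\colon A\to Y$ and $g\colon Y\to Z$ be such that $gf$ is a deflation. The pullback $Y\times_ZA$ exists. Its projection $h$ to $Y$ is a deflation, and its projection $r$ to $A$ is a retraction. Moreover, $r$ has a kernel if and only if $g$ has one, which proves the last assertion. If $g$ has a kernel, then $r$ is a deflation by axiom \ax{S}, hence so is $gh=(gf)r$, and axiom \ax{C} shows that $g$ is a deflation.
\end{proof}

Under axiom \ax{R3}, the conclusion of the next proposition is \cite[lemma~5.10]{BC}.

\begin{proposition}\label{prop:additive}
In an additive deflation-exact category, axiom \ax{C} implies axiom \ax{R4}.
\end{proposition}

\begin{proof}
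Consider diagram \eqref{eq:over}, with $u$ a deflation. By lemma \ref{lem:basic}(2), $v$ has a kernel. The morphisms
\[(i\;\;1)\colon X\oplus Y\to Y,\qquad (i'\;\;v)\colon X'\oplus Y\to Y',\qquad u\oplus1\colon X\oplus Y\to X'\oplus Y\]
are deflations: the first two are the pullbacks of $p$ along $p$ and along $p'$, and the third is a pullback of $u$. As $v\circ(i\;\;1)=(i'\;\;v)\circ(u\oplus 1)$, axiom \ax{C} applies to $v$.
\end{proof}

\section{The nine lemma}

In this section, $\EE$ is an arbitrary deflation-exact category. Consider a commutative diagram
\begin{equation}\label{eq:nine}
\begin{gathered}\xymatrix{
X\ar[r]^f\ar[d]_a & Y\ar[r]^g\ar[d]_b & Z\ar[d]_c\\
X'\ar[r]^{f'}\ar@{->>}[d]_{a'} & Y'\ar[r]^{g'}\ar@{->>}[d]_{b'} & Z'\ar@{->>}[d]_{c'}\\
X''\ar[r]^{f''} & Y''\ar[r]^{g''} & Z''}\end{gathered}
\end{equation}
whose columns are conflations and in which $g'f'=0$. The \emph{upper} (\emph{middle}, \emph{lower}) \emph{nine lemma} states that the top (middle, bottom) row is a conflation whenever the other two rows are. The \emph{nine lemma} is the conjunction of these three statements.

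Since $a'$ is an epimorphism, we have $g''f''=0$. Put $P=Y''\times_{Z''}Z'$, let $\pi\colon P\to Z'$ be the projection, and define
\[v=(b',g')\colon Y'\to P,\qquad m=(f'',0)\colon X''\to P.\]
Then $\pi v=g'$ and $vf'=ma'$. There is a conflation $Z\infl P\defl Y''$, and $(g,v)$ is a morphism of conflations over $Y''$ from the middle column to it. If the bottom row is a conflation, then so is $(m,\pi)$.

\begin{lemma}\label{lem:comparison}
If axiom \ax{R4} holds and the top row of \eqref{eq:nine} is a conflation, then $v$ is a deflation and $f'$ is the pullback of $m$ along $v$.
\end{lemma}

\begin{proof}
By axiom \ax{R4} and lemma \ref{lem:basic}(2), $v$ is a deflation with kernel $bf=f'a$. The pullback $N=X''\times_PY'$ therefore lies in a conflation $X\infl N\defl X''$. The morphism $w=(a',f')\colon X'\to N$ gives a morphism of conflations $(1_X,w)$ over $X''$. Thus $w$ is a deflation with zero kernel, that is, an isomorphism.
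\end{proof}

\begin{proposition}\label{prop:nine}
\leavevmode
\begin{enumerate}
\item The middle nine lemma is equivalent to axiom \ax{R4}, and it implies the upper nine lemma.
\item The lower nine lemma implies axiom \ax{C}, and it follows from axioms \ax{C} and \ax{R4}.
\item If $\EE$ is additive and satisfies axiom \Rzs, then the upper nine lemma implies axiom \ax{R3}.
\end{enumerate}
\end{proposition}

\begin{proof}
We first assume axiom \ax{R4}. Suppose that the top and bottom rows are conflations. By lemma \ref{lem:comparison}, $g'=\pi v$ is a deflation. Its kernel is the pullback of $m=\ker\pi$ along $v$, which is $f'$. This proves the middle nine lemma.

Suppose that the middle and bottom rows are conflations. Then $(a',v)$ is a morphism of conflations over $Z'$, so $v$ is a deflation with kernel $f'a=bf$. Applying lemma \ref{lem:basic}(2) to $(g,v)$, we see that $g$ is a deflation with kernel $f$. This proves the upper nine lemma.

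Suppose that the top and middle rows are conflations. By lemmas \ref{lem:comparison} and \ref{lem:basic}(3), $m$ is a kernel of $\pi$, and hence $f''$ is a kernel of $g''$. Both $b'$ and $g''b'=c'g'$ are deflations. If axiom \ax{C} holds, then $g''$ is a deflation, which proves the lower nine lemma.

For the remaining implications, we use the following three diagrams.
\[
\xymatrix@=1.5em{
K\ar[r]\ar@{=}[d] & X\ar[r]^u\ar[d] & X'\ar[d]\\
K\ar[r]\ar[d] & Y\ar[r]^v\ar[d] & Y'\ar[d]\\
0\ar[r] & Z\ar@{=}[r] & Z}
\qquad\quad
\xymatrix@=1.5em{
N\ar@{=}[r]\ar[d] & N\ar[r]\ar[d] & 0\ar[d]\\
L\ar[r]\ar[d] & A\ar[r]^{gf}\ar[d]^f & Z\ar@{=}[d]\\
K\ar[r] & Y\ar[r]^g & Z}
\qquad\quad
\xymatrix@=1.5em{
K\ar[r]\ar[d] & Y\ar[r]^g\ar[d] & Z\ar@{=}[d]\\
K\oplus A\ar[r]\ar[d] & Y\oplus A\ar[r]^-{(g\;0)}\ar[d] & Z\ar[d]\\
A\ar@{=}[r] & A\ar[r] & 0}
\]
The first is obtained from diagram \eqref{eq:over}, with $u$ a deflation and $K=\ker u$. It shows that the middle nine lemma implies axiom \ax{R4}.

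In the second, $f$ and $gf$ are deflations with kernels $N$ and $L$, and $K=\ker g$. The left column is a conflation by lemma \ref{lem:basic}(1). Hence the lower nine lemma implies axiom \ax{C}.

In the third, $\EE$ is as in (3), $K=\ker g$, and $f\colon A\to Y$ is such that $gf$ is a deflation. As in \cite[proposition~3.4]{HvR}, the morphism $(g\;\;0)$ is a deflation: up to an automorphism of $Y\oplus A$, it is the composite $(g\;\;1_Z)\circ(1_Y\oplus gf)$ of two deflations. The upper nine lemma now shows that $g$ is a deflation.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:nine}]
The first statement follows from proposition \ref{prop:nine}, and the second follows by adding proposition \ref{prop:additive}. Under the assumptions of the third, we have the implications
\[\ax{R3}\Rightarrow\ax{C}\Rightarrow\text{lower}\Rightarrow\text{middle}\Rightarrow\text{upper}\Rightarrow\ax{R3}.\qedhere\]
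\end{proof}

\section{The snake lemma}

In this section, $\EE$ is a deflation-exact category satisfying axiom \Rzs. A morphism $f\colon A\to B$ is \emph{admissible} if it factors as $A\defl\im f\infl B$. It then has a kernel and a cokernel. Inflations, deflations and zero morphisms are admissible. A sequence of admissible morphisms is \emph{exact} if, for any two consecutive morphisms $d\colon A\to B$ and $d'\colon B\to D$, the sequence $\im d\to B\to\im d'$ is a conflation.

The \emph{ker-coker-sequence property} states that, if $f$, $g$ and $h=gf$ are admissible, then the natural sequence
\[0\to\ker f\to\ker h\to\ker g\to\coker f\to\coker h\to\coker g\to0\]
is exact. The \emph{short snake lemma} concerns a morphism $(f_1,f_2,f_3)$ from a conflation $A_1\infl A_2\defl A_3$ to a conflation $B_1\infl B_2\defl B_3$, with each $f_j$ admissible. Writing $K_j=\ker f_j$ and $Q_j=\coker f_j$, it states that there is a morphism $\delta$ completing the induced maps to an exact sequence
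\[0\to K_1\to K_2\to K_3\xrightarrow{\delta}Q_1\to Q_2\to Q_3\to0.\]

\begin{proof}[Proof of the implications $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ in theorem \ref{thm:snake}]
We repeatedly use the following consequence of axiom \Cp{} and lemma \ref{lem:basic}(1).
\begin{enumerate}[label=$(*)$]
\item If $e$ and $d$ are deflations with the same domain and $d$ vanishes on $\ker e$, then $d=d'e$ for a deflation $d'$, and $\ker e\to\ker d\to\ker d'$ is a conflation.
\end{enumerate}

Let $f\colon A\to B$, $g\colon B\to D$ and $h=gf$ be admissible. Applying $(*)$ to the deflations from $A$ onto $\im f$ and $\im h$, and to the deflations from $D$ onto $\coker h$ and $\coker g$, we obtain conflations
\begin{gather*}
X\infl\im f\defl\im h,\qquad \ker f\infl\ker h\defl X,\\
Z\infl\coker h\defl\coker g,\qquad \im h\infl\im g\defl Z.
\end{gather*}
Applying $(*)$ to $B\defl\coker f$ and $B\defl\im g\defl Z$, we obtain a conflation $Y\infl\coker f\defl Z$. We now have a diagram \eqref{eq:nine} with middle row $\im f\infl B\defl\coker f$, bottom row $\im h\infl\im g\defl Z$, and top row $X\to\ker g\to Y$. By the upper nine lemma, the top row is a conflation. The ker-coker sequence is the splice
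\[\ker f\infl\ker h\defl X\infl\ker g\defl Y\infl\coker f\defl Z\infl\coker h\defl\coker g,\]
which proves (2).

For (3), put $I_j=\im f_j$, and let $W$ be the kernel of $A_2\defl A_3\defl I_3$. From $(*)$ and lemma \ref{lem:basic}(1), we obtain conflations
\[N\infl I_2\defl I_3,\qquad K_2\infl W\defl N,\qquad A_1\infl W\defl K_3,\qquad N'\infl Q_2\defl Q_3.\]
The upper nine lemma, applied to the diagram whose lower rows are $I_j\infl B_j\defl Q_j$ for $j=2,3$, gives a conflation $N\infl B_1\defl N'$. Applying $(*)$ to the deflations from $B_1$ onto $Q_1$ and $N'$ gives conflations
\[N''\infl Q_1\defl N',\qquad I_1\infl N\defl N''.\]
The composites $A_1\infl W\defl N$ and $A_1\defl I_1\infl N$ are equal, since they agree after composition with the monomorphism $N\to B_2$. So (2) applies to the first composite, and yields an exact sequence $0\to K_1\to K_2\to K_3\to N''\to0$. It remains to splice this with $N''\infl Q_1\defl N'\infl Q_2\defl Q_3$.
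\end{proof}

\begin{proof}[Proof of the implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$ in theorem \ref{thm:snake}]
Let $f\colon A\defl Y$ and $gf\colon A\defl Z$ be deflations with kernels $N$ and $L$. The ker-coker sequence of $N\infl A\defl Z$ ends in $Y\xrightarrow{g}Z\to0$. So does the snake sequence of the evident morphism from $0\infl N\defl N$ to $L\infl A\defl Z$. In either case $g$ is a deflation, so axiom \Cp{} holds.

Consider diagram \eqref{eq:nine}, with the two lower rows conflations. The snake sequence of $(a',b',c')$ says that the top row is a conflation. The ker-coker sequence of $b'f'=f''a'$ is
\[0\to X\xrightarrow{f}Y\xrightarrow{cg}Z'\xrightarrow{c'}Z''\to0,\]
and its exactness gives the same conclusion.
\end{proof}

In an additive category, axiom \Cp{} implies the upper nine lemma, by propositions \ref{prop:additive} and \ref{prop:nine}. Condition (1) of theorem \ref{thm:snake} then reduces to axiom \Cp, as in \cite[theorem~1.2]{HvR}.

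\section{Embedding a homological category into loops}

In this section, we fix a small homological category $\HH$ and prove theorem \ref{thm:FM}.

\subsection{The pro-completion}

Let $\PP=\Lex(\HH,\Set)^{\mathrm{op}}$ be the pro-completion of $\HH$. We use the following known facts; see \cite[chapter~6]{KS} for the first three, and \cite{Barr, JJ} for the last.
\begin{enumerate}[label=(F\arabic*)]
\item The category $\PP$ is complete and cocomplete. It contains $\HH$ as a full subcategory, and the inclusion preserves finite limits and all existing colimits.
\item Cofiltered limits in $\PP$ commute with finite colimits. For $X\in\HH$, the functor $\Hom(-,X)$ sends cofiltered limits to filtered colimits.
\item Every diagram $S\to Y\to Z$ in $\PP$ is a cofiltered limit of diagrams $S_i\to Y_i\to Z_i$ in $\HH$.
\item Since $\HH$ is regular, so is $\PP$.
\end{enumerate}
In particular, $\PP$ is pointed, and cofiltered limits in $\PP$ preserve regular epimorphisms and images. For results in the spirit of the next lemma, see \cite{JJ}.

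\begin{lemma}\label{lem:pro}
The category $\PP$ has property \ax{P}.
\end{lemma}

\begin{proof}
Let $S\subseteq Y$ and $q\colon Y\to Z$ be as in \ax{P}, and present them as in (F3). Replace $S_i$ by its image in $Y_i$, then $Z_i$ by the image of $S_i$, and then $Y_i$ by the preimage of the new $Z_i$. This does not change the limits. We may thus assume that $S_i\subseteq Y_i$ and that $S_i\to Z_i$ is a regular epimorphism. Let $K_i$ be the kernel of $Y_i\to Z_i$, so that $\ker q=\varprojlim K_i$.

Fix $i$. The morphism $\ker q\to Y_i$ factors through $S_i$. By (F2), there is a $j\to i$ such that $K_j\to Y_i$ factors through $S_i$. The preimage of $S_i$ in $Y_j$ then contains $K_j$ and $S_j$, so it equals $Y_j$ by property \ax{P} in $\HH$. Hence $Y\to Y_i$ factors through $S_i$ for every $i$, and $S=Y$.
\end{proof}

\subsection{Triads}

We want an object $P\in\PP$ for which $\Hom(P,-)$ is a quasigroup. We construct the graph of the multiplication rather than the multiplication itself, so that the three variables play the same role.

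\begin{definition}\label{def:triad}
A \emph{triad} $(P,T)$ consists of objects $P,T\in\PP$ and morphisms $i_1,i_2,i_3\colon P\to T$ such that
\[(i_a\;\;i_b)\colon P+P\to T\]
is a regular epimorphism for all $1\le a<b\le3$. A \emph{morphism} of triads $(P',T')\to(P,T)$ is a pair of morphisms $e\colon P'\to P$ and $t\colon T'\to T$ with $ti'_a=i_ae$ for $a=1,2,3$.
\end{definition}

A triad embeds $\Hom(T,X)$ into $\Hom(P,X)^3$ as a ternary relation in which any two coordinates determine the third. In other words, it makes $\Hom(P,X)$ a partial quasigroup, naturally in $X$. The next lemma extends one of the three partial operations to all given pairs, while keeping this uniqueness property.

\begin{lemma}\label{lem:step}
Let $(P,T)$ be a triad, and let $1\le a<b\le 3$. There is a morphism of triads $(e,t)\colon(P',T')\to(P,T)$ such that $e$ is a regular epimorphism, $T'=P+P$, $t=(i_a\;\;i_b)$, and $(i'_a\;\;i'_b)=e+e$.
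\end{lemma}

\begin{proof}
By symmetry, we may take $(a,b)=(1,2)$. Define $P'$, $e$ and $i_3'$ by the pullback
\[\xymatrix{
P'\ar[r]^-{i_3'}\ar[d]_e & P+P\ar[d]^{t=(i_1\;i_2)}\\
P\ar[r]^{i_3} & T,}\]
and put $i_1'=\iota_1e$ and $i_2'=\iota_2e$, where $\iota_1,\iota_2$ are the coproduct injections. As $t$ is a regular epimorphism, so are $e$ and $(i_1'\;\;i_2')=e+e$.

For $j\in\{1,2\}$, let $S\subseteq T'$ be the image of $(i'_j\;\;i'_3)$. The kernel of $t$ factors through $i_3'$, so it is contained in $S$. Moreover,
\[t\circ(i'_j\;\;i'_3)=(i_j\;\;i_3)\circ(e+e)\]
is a regular epimorphism, so $t(S)=T$. By lemma \ref{lem:pro}, $S=T'$. Thus $(P',T')$ is a triad.
\end{proof}

We call $P\in\PP$ a \emph{projective coloop} if $\Hom(P,-)$ sends the regular epimorphisms of $\HH$ to surjections, and $\Hom(P,X)$ carries a loop structure which is natural in $X\in\HH$ and has the zero morphism as neutral element.

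\begin{proposition}\label{prop:coloop}
For every $A\in\PP$, there is a regular epimorphism $P\to A$ with $P$ a projective coloop.
\end{proposition}

\begin{proof}
We first recall a construction from \cite{Barr}. For $Q\in\PP$, consider the set of all pairs consisting of a regular epimorphism $Y\to Z$ in $\HH$ and a morphism $Q\to Z$. Let $e\colon Q^\sharp\to Q$ be the product, in the slice category over $Q$, of the corresponding pullbacks $Q\times_ZY\to Q$. It is the cofiltered limit of the finite subproducts, so it is a regular epimorphism. For each such pair, $Q^\sharp\to Q\to Z$ lifts to $Y$. If $(Q,T)$ is a triad, then the morphisms $i_ae$ make $(Q^\sharp,T)$ a triad, and $(e,1_T)$ is a morphism of triads.

Start from the triad $(P_0,T_0)=(A,0)$. Construct a tower of triads $(P_n,T_n)$ by applying, in cyclic order, the operation $(-)^\sharp$ and lemma \ref{lem:step} for the three pairs $(a,b)$. Let $P=\varprojlim P_n$ and $T=\varprojlim T_n$, with the induced morphisms $i_1,i_2,i_3\colon P\to T$. Each $P_n\to A$ is a regular epimorphism, hence so is $P\to A$.

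A morphism $P\to Z$ with $Z\in\HH$ factors through some $P_n$ by (F2), and we may assume that $P_{n+1}=P_n^\sharp$. It therefore lifts along every regular epimorphism $Y\to Z$ of $\HH$.

Fix $a<b$, and write $\theta_n\colon P_n+P_n\to T_n$ for the morphism $(i_a\;\;i_b)$ of the $n$th triad. For infinitely many $n$, we have $T_{n+1}=P_n+P_n$, and in
\[P_{n+1}+P_{n+1}\xrightarrow{\ \theta_{n+1}\ }T_{n+1}=P_n+P_n\xrightarrow{\ \theta_n\ }T_n\]
the two arrows are the transition maps of the towers $(P_n+P_n)_n$ and $(T_n)_n$. The towers are thus interleaved, and $\varprojlim\theta_n$ is an isomorphism. By (F2), this limit is $(i_a\;\;i_b)\colon P+P\to T$.

It follows that the rule $(\tau i_1)\cdot(\tau i_2)=\tau i_3$, for $\tau\colon T\to X$, defines a quasigroup structure on $\Hom(P,X)$. It is natural in $X$, and it satisfies $0\cdot0=0$. The usual principal isotope
\[x*y=(x/0)\cdot(0\backslash y)\]
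is then a natural loop structure with neutral element $0$.
\end{proof}

\subsection{The full embedding}

The argument for fullness is adapted from Barr's embedding theorem \cite{Barr}.

\begin{proof}[Proof of theorem \ref{thm:FM}]
Applying proposition \ref{prop:coloop} in countably many rounds, we find a set $(P_\lambda)_{\lambda\in\Lambda}$ of projective coloops with the following properties:
\begin{enumerate}[label=(\roman*)]
\item every $X\in\HH$ admits a regular epimorphism from some $P_\mu$;
\item for all morphisms $P_\lambda\to X\leftarrow P_\mu$ with $X\in\HH$, the pullback $P_\lambda\times_XP_\mu$ admits a regular epimorphism from some $P_\nu$.
\end{enumerate}
Let $P=\coprod_\lambda P_\lambda$, with injections $\iota_\lambda$. Since $\PP$ is pointed, each $\iota_\lambda$ has a retraction $r_\lambda$. Put $\Omega=\End(P)$ and
\[\Psi(X)=\Hom(P,X)=\prod_\lambda\Hom(P_\lambda,X).\]
This is a product of loops, on which $\Omega$ acts by precomposition, fixing $0$. We obtain a functor $\Psi\colon\HH\to\Loop_\Omega$ which preserves finite limits and regular epimorphisms.

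By (i), every $Z\in\HH$ admits a regular epimorphism $P\to Z$. Hence $\Psi$ is faithful. If $\Psi(p)$ is surjective for some $p\colon Y\to Z$, then this regular epimorphism factors through $p$, so that $p$ is a regular epimorphism.

To prove fullness, let $\varphi\colon\Psi(X)\to\Psi(Y)$ be a homomorphism. For $x\colon P_\lambda\to X$, put $\varphi_\lambda(x)=\varphi(xr_\lambda)\iota_\lambda$. As $\varphi$ commutes with $\Omega$, we have
\[\varphi_\nu(xu)=\varphi_\lambda(x)u\quad\text{for }u\colon P_\nu\to P_\lambda,\qquad\qquad
\varphi(z)\iota_\lambda=\varphi_\lambda(z\iota_\lambda)\quad\text{for }z\colon P\to X.\]
Choose a regular epimorphism $e\colon P_\mu\to X$. Given $x\colon P_\lambda\to X$, property (ii) provides a regular epimorphism $(u,u')\colon P_\nu\to P_\lambda\times_XP_\mu$. Here $u$ is a regular epimorphism, and
\[\varphi_\lambda(x)u=\varphi_\nu(xu)=\varphi_\nu(eu')=\varphi_\mu(e)u'.\]
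Taking $x=e$, we see that $\varphi_\mu(e)$ coequalizes the kernel pair of $e$. Thus $\varphi_\mu(e)=he$ for some $h\colon X\to Y$. For arbitrary $x$, we then get $\varphi_\lambda(x)u=heu'=hxu$, and so $\varphi_\lambda(x)=hx$. It follows that $\varphi=\Psi(h)$.
\end{proof}

\section{Equivalent formulations of the obscure axiom}

To deduce theorem \ref{thm:main}, we need a substitute for the exact hull. We use a regular completion inside the category of sheaves; for constructions of this kind, see \cite{CV, Shulman}. Protomodularity of the exact completions of \cite{CV} was studied in \cite{Gran}.

\subsection{The regular hull}

Let $\EE$ be a small deflation-exact category. The sieves containing a deflation form a Grothendieck topology on $\EE$. A deflation is the cokernel of its kernel, and hence the coequalizer of its kernel pair. Representable presheaves are therefore sheaves, and we identify $\EE$ with a full subcategory of the category of sheaves of sets.

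A morphism of sheaves $F\to G$ is an epimorphism if and only if every $T\to G$ with $T\in\EE$ lifts to $F$ after composition with some deflation $T'\defl T$. In particular, for a morphism $g$ of $\EE$,
\begin{equation}\label{eq:epi}
g\text{ is an epimorphism of sheaves}\iff gf\text{ is a deflation for some }f.
\end{equation}

Let $\LL$ be the smallest full replete subcategory of sheaves which contains $\EE$ and is closed under finite limits. The \emph{regular hull} $\RR$ of $\EE$ is the full subcategory of those sheaves $X$ which admit an epimorphism $A\to X$ and a monomorphism $X\to B$ with $A,B\in\LL$.

\begin{lemma}\label{lem:hull}
The category $\RR$ is essentially small, pointed and regular. Its finite limits and images are computed in sheaves, and its regular epimorphisms are the epimorphisms of sheaves.
\end{lemma}

\begin{proof}
The category $\LL$ is essentially small, hence so is $\RR$. For every $X\in\RR$, the set $X(0)$ is a singleton, so the terminal sheaf $0\in\EE$ is a zero object of $\RR$. Choose $A_j\to X_j\to B_j$ as in the definition of $\RR$. The image of a morphism $X_1\to X_2$ is a quotient of $A_1$ and a subsheaf of $B_2$. A pullback $X_1\times_{X_3}X_2$ is a quotient of $A_1\times_{B_3}A_2$ and a subsheaf of $B_1\times B_2$. Thus $\RR$ is closed under finite limits and images in a regular category, and the assertions follow.
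\end{proof}

\begin{proposition}\label{prop:hull}
Assume that $\EE$ satisfies axioms \ax{R3} and \ax{R4}, and one of the conditions \textup{(a)--(c)} of theorem \ref{thm:main}. Then $\RR$ is homological.
\end{proposition}

\begin{proof}
In case (b), all objects of $\LL$ are representable. In cases (a) and (c), all objects of $\LL$ send finite coproducts of $\EE$ to products, since representables do so and this property is stable under limits. In cases (b) and (c), axiom \Rtp{} holds by proposition \ref{prop:R3}.

Let $q\colon Y\to Z$ and $S\subseteq Y$ be as in property \ax{P}, and let $\alpha\colon T\to Y$ be a morphism with $T\in\EE$. We have to show that $\alpha$ factors through $S$. As $S$ is a sheaf, we may replace $T$ by the domain of any deflation onto $T$.

\emph{Step 1: reduction to a split conflation in $\EE$.} Choose an epimorphism $A\to Y$ and a monomorphism $Z\to B$ with $A,B\in\LL$. After replacing $T$, we may assume that $\alpha$ lifts to $a\colon T\to A$. Since $q(S)=Z$, we may also assume that there is a morphism $b\colon T\to A$ whose composite to $Y$ factors through $S$ and whose composite to $Z$ is $q\alpha$. Then $a$ and $b$ define two sections of the projection $F=A\times_BT\to T$, and $F\in\LL$.

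There are a deflation $p\colon U\defl T$ with sections $a'$ and $b'$, and a morphism $U\to F$ over $T$ which sends $a'$ and $b'$ to the two given sections. Indeed, in case (b) we take $U=F$. In cases (a) and (c) we take $U=T+T$, with $p$ the codiagonal, and use that $F(T+T)=F(T)\times F(T)$. In each case $p$ is a retraction having a kernel, and hence a deflation.

Let $k\colon K\infl U$ be the kernel of $p$, and let $S'\subseteq U$ be the preimage of $S$. Then $S'\in\RR$, and $b'$ factors through $S'$. The composite $K\to U\to Y\to Z\to B$ factors through $pk=0$. So $K$ maps into $\ker q\subseteq S$, and $k$ factors through $S'$ as well. It suffices to prove that $S'=U$, since the composite of $a'$ with $U\to Y$ is $\alpha$.

\emph{Step 2: a deflation factoring through $S'$.} Choose an epimorphism $G\to S'$ with $G\in\LL$. There are deflations $\kappa\colon K'\defl K$ and $\tau\colon T'\defl T$ such that $k\kappa$ and $b'\tau$ lift to $G$. Put $V=G$ in case (b), and $V=K'+T'$ in cases (a) and (c). We obtain a morphism $v\colon V\to U$ in $\EE$ which factors through $S'$, and through which both $k\kappa$ and $b'\tau$ factor.

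We claim that $v$ is a deflation. In case (a), the morphism $(k\;\;b')\colon K\oplus T\to U$ is an isomorphism, and it identifies $v$ with the deflation $\kappa\oplus\tau$. In cases (b) and (c), the deflation $\tau$ factors through $pv$, so $pv$ is a deflation by axiom \Rtp. Let $N$ be its kernel, and let $u\colon N\to K$ be induced by $v$. The lift $K'\to V$ of $k\kappa$ factors through $N$. Hence $\kappa$ factors through $u$, and $u$ is a deflation, again by axiom \Rtp. As $(u,v)$ is a morphism of conflations over $T$, the claim follows from axiom \ax{R4}.

Thus $v$ is an epimorphism of sheaves which factors through $S'$, and so $S'=U$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{thm:main}]
The equivalence $(1)\Leftrightarrow(2)$ follows from theorem \ref{thm:nine} and proposition \ref{prop:R3}. The implications $(5)\Rightarrow(4)\Rightarrow(3)$ are clear, and $(3)\Rightarrow(2)$ follows from the nine lemma in homological categories \cite{Bourn}.

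Assume (1). By proposition \ref{prop:hull}, theorem \ref{thm:FM} applies to $\RR$. Let $\Phi$ be the composite $\EE\to\RR\to\Loop_\Omega$. It is fully faithful, and it preserves the finite limits existing in $\EE$. By \eqref{eq:epi}, $\Phi(g)$ is surjective if and only if $gf$ is a deflation for some $f$. In particular, $\Phi$ preserves conflations.

Conversely, let $X\xrightarrow{k}Y\xrightarrow{g}Z$ be a sequence whose image under $\Phi$ is short exact. Since $\Phi$ is fully faithful, $k$ is a kernel of $g$. Since $\Phi(g)$ is surjective, some composite $gf$ is a deflation. By axiom \ax{R3}, the sequence is a conflation. This proves (5).
\end{proof}

\begin{remark}\label{rem:additive}
\leavevmode
\begin{enumerate}
\item The functor $\Phi$ constructed above reflects deflations if and only if $\EE$ satisfies axiom \Rtp.
\item Let $\EE$ be additive. A conflation-exact functor $\Phi\colon\EE\to\Loop$ preserves finite products (lemma \ref{lem:kill} below). By the Eckmann--Hilton argument, each loop $\Phi(X)$ is then the abelian group induced by the addition of $X$. Hence $\Phi$ extends to an exact functor from the exact hull of $\EE$ to abelian groups \cite[\S2.3]{HvR}. If $\Phi$ reflects conflations, then so does the embedding of $\EE$ into its exact hull.
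\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

We now prove proposition \ref{prop:sharp} and separate the axioms used above.

\begin{lemma}\label{lem:kill}
Let $\EE$ be a deflation-exact category satisfying axiom \Rzs, and let $\Phi$ be a conflation-exact functor from $\EE$ to a homological category. Then $\Phi$ preserves finite products. If $\Phi(z)=0$ for a nonzero morphism $z$, then $\Phi$ is not faithful and does not reflect conflations.
\end{lemma}

\begin{proof}
Products exist by axioms \Rzs{} and \ax{R2}, and $X\xrightarrow{(1,0)}X\times W\to W$ is a conflation. By the short five lemma, $\Phi(X\times W)\to\Phi(X)\times\Phi(W)$ is an isomorphism. If $z\colon X\to W$ is nonzero and $\Phi(z)=0$, then $\Phi(1,z)=\Phi(1,0)$. Hence $\Phi$ sends $X\xrightarrow{(1,z)}X\times W\to W$ to a conflation, although the composite of this sequence is nonzero.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:sharp}(1)]
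Let $L=\bF_3^2\sqcup\{1\}$ be the Steiner loop of order $10$. Its neutral element is $1$, we have $aa=1$ for all $a$, and the product of distinct $a,b\in\bF_3^2$ is $-a-b$. Write $J=\bZ/2$. Each $a\in L$ defines a homomorphism $\hat a\colon J\to L$. For all $a,b\in L$, there is a homomorphism $J^2\to L$ which restricts to $\hat a$ and $\hat b$ on the two factors, and to $\widehat{ab}$ on the diagonal. The loop $L$ is not associative, since a group of exponent $2$ cannot have order $10$. Choose $a,b,c$ such that $s=(ab)c$ and $t=a(bc)$ are distinct. Then $st\neq1$.

Let $\Phi$ be a conflation-exact functor from finite loops to groups, and let $x\in\Phi(J)$. Define $\chi\colon L\to\Phi(L)$ by $\chi(a)=\Phi(\hat a)(x)$. In $\Phi(J^2)=\Phi(J)^2$ we have $(x,1)(1,x)=(x,x)$, so $\chi$ is multiplicative. As $\Phi(L)$ is associative, $\chi(s)=\chi(t)$. Hence $\chi(st)=\chi(ss)=1$. This holds for all $x$, so $\Phi$ sends the nonzero morphism $\widehat{st}$ to zero. Now apply lemma \ref{lem:kill}.
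\end{proof}

\begin{proof}[Proof of proposition \ref{prop:sharp}(2)]
The objects of $\EE$ are the pairs $(m,n)$ of nonnegative integers. To $(m,n)$ we attach $\bF_2$-valued variables $x_1,\dots,x_m$ of the first kind and $w_1,\dots,w_n$ of the second kind. The \emph{terms} are the following functions of these variables:
\[\text{first kind: }\ 0,\ x_i;\qquad\quad\text{second kind: }\ 0,\ w_j,\ x_i,\ x_i+x_j,\ \max(x_i,x_j).\]
A morphism $(m,n)\to(m',n')$ is a list of $m'$ terms of the first kind and $n'$ terms of the second kind in the variables of $(m,n)$. Composition is substitution. This category has the zero object $(0,0)$, and it has finite products, given by addition of pairs. Two properties can be read off from the list of terms.
\begin{enumerate}[label=(\roman*)]
\item If a substitution turns a term into a variable of the same kind as that term, then the term was already a variable of that kind.
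\item If a term vanishes when some of the variables are set to zero, then it depends only on those variables.
\end{enumerate}

By (i), the components of a retraction are distinct variables, so the retractions are exactly the product projections. By (ii), these are the cokernels of their kernels. Taking them as deflations, we obtain a deflation-exact category satisfying axiom \Rtp. In diagram \eqref{eq:over}, write $Y=X\times Z$ and $Y'=X'\times Z$, and suppose that $u$ is a projection. The components of $v$ in $X'$ become those of $u$ when the variables of $Z$ are set to zero. By (i), we have $v=u\times1_Z$. Thus axiom \ax{R4} holds. The nine lemma and the snake lemma follow from theorems \ref{thm:nine} and \ref{thm:snake}.

Let $X=(1,0)$ and $W=(0,1)$, and let $\sigma,\mu\colon X^2\to W$ be given by $x_1+x_2$ and $\max(x_1,x_2)$. They agree on both factors of $X^2$. Let $\Phi$ be a conflation-exact functor to a homological category. The images under $\Phi$ of the two inclusions $X\to X^2$ are the kernel and a section of a retraction, so they are jointly epimorphic. Hence $\Phi(\sigma)=\Phi(\mu)$. For the diagonal $\Delta\colon X\to X^2$, we have $\sigma\Delta=0$ and $\mu\Delta\neq0$. Lemma \ref{lem:kill} applies to $z=\mu\Delta$.
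\end{proof}

\begin{example}
Without additivity, the obscure axiom alone does not imply the nine lemma. Take the category of finite groups, with the retractions as deflations. It has finite limits and satisfies axiom \Rtp. Let $\bZ/2$ act on $\bF_2^2$ by exchanging the coordinates, and let $u\colon\bF_2^2\to\bF_2$ be the sum. Then $u$ is a retraction, and it induces a morphism of conflations over $\bZ/2$ with middle map
\[v\colon\bF_2^2\rtimes\bZ/2\to\bF_2\times\bZ/2.\]
This is the quotient of the dihedral group of order $8$ by its centre, which has no section. So axiom \ax{R4} fails.
\end{example}

\begin{example}
Axiom \Rzs{} is needed in theorem \ref{thm:nine}(3). In the category of abelian groups, take as deflations the surjections with torsion-free kernel. Axiom \ax{R4} holds, and hence so do the upper and middle nine lemmas. The composite $\bZ\defl\bZ/2\to0$ shows that axiom \ax{C}, and with it the lower nine lemma, fails.
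\end{example}

\begin{example}
Axiom \ax{S} cannot be weakened to axiom \Rzs{} in theorem \ref{thm:main}. In the category of finite groups, take as deflations the surjections whose kernel is a direct factor. This is a deflation-exact structure satisfying axiom \Rzs. Axiom \ax{C} holds, since $(L\times Z)/N=(L/N)\times Z$ for every normal subgroup $N\subseteq L$.

In diagram \eqref{eq:over}, write $Y=X\times Z$ and $Y'=X'\times Z$. Then $v(x,z)=(u(x)\phi(z),z)$ for a homomorphism $\phi\colon Z\to X'$ whose image commutes with $u(X)$. If $u$ is a deflation, then $\phi$ has central image, and $v$ differs from $u\times1_Z$ by an automorphism of $Y'$. So axiom \ax{R4} holds, and hence the nine lemma holds. However, the sign map $S_3\to\bZ/2$ is a retraction which is not a deflation, so axiom \ax{R3} fails.
\end{example}

\end{document}
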